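# Downsizing fluxonium by sweeping its offset charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge-noise-limited coherence time $T_2$ of fluxonium peaks at a particular number $N$ of array junctions. We show that this peak can be exceeded, without any pulses on the qubit, by slowly sweeping one gate voltage. The sweep cancels the charge dispersion to any chosen order in the phase-slip amplitude, whatever the unknown offset charges. As the noise amplitude $\lambda$ tends to zero, the best static array has $N\propto\ln(1/\lambda)$. A swept array needs only $N\propto\ln\ln(1/\lambda)$, so $T_2$ improves by an unbounded factor. At present noise levels, we estimate that a simple sweep beats the static optimum by a factor of 1.5 with a third fewer junctions.

***Introduction—*** Superconducting qubits have mostly been shielded from stray charges by hardware. The transmon uses a large capacitor [1], and fluxonium uses an inductor made from a junction array [2]. The array brings islands of its own. Phase slips across its junctions interfere with phases set by the island charges [3], and this dephases the qubit [4]. Mizel and Yanay [5] found that lengthening the array, at fixed qubit parameters, suppresses this dephasing but speeds up relaxation. They concluded that $T_2$ has a maximum at an optimal $N$. Later simulations [6,7] and experiments [8] examined the dephasing in detail, and the design rule has remained to make the phase-slip amplitude sufficiently small.

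That amplitude need not be so small. An ideal fluxonium does not respond to a static gate charge, but the phase of an array phase slip does. A slow gate sweep can therefore average the phase slips away while leaving the qubit in its instantaneous eigenstates. Fewer junctions are then needed, and relaxation slows. Our main result is that, in the circuit and noise model of Ref. [5], a suitable periodic sweep achieves

$$
\frac{T_2^{\rm swept}}{\max_N T_2^{\rm static}}\;\ge\;[1-o(1)]\,\frac{\ln(1/\lambda)}{2\ln\ln(1/\lambda)} \tag{1}
$$

as the noise amplitude $\lambda\to0$. The sweep requires no knowledge of the offset charges. We bound its dephasing for the full $N$-junction Hamiltonian, without a tight-binding ansatz.

***Hamiltonian—*** The array phases are $\Theta_j\in[-\pi,\pi]$, with conjugate charges $n_j=-i\partial/\partial\Theta_j$. Each island $i=0,\dots,N$ couples to a voltage $V_i$ through the same small capacitance $C_d$. As in Ref. [5], we neglect $C_d$ in the capacitance matrix. Eliminating the conserved total charge gives

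$$
H(\nu)=(n+\nu)\cdot K(n+\nu)+NE_L\sum_{j=1}^N(1-\cos\Theta_j)+E_J\Big[1-\cos\Big(\sum_j\Theta_j-\varphi\Big)\Big]. \tag{2}
$$

Here $K=(4\mathcal E/N)(1-\kappa\Pi)$, where $\Pi$ projects on the uniform mode, $\mathcal E/N$ is the charging energy of an array junction, and $\kappa=1-E_C/\mathcal E\in[0,1)$. The offsets are $\nu_j=\sum_{i\ge j}(\xi_i-\bar\xi)$, where $\xi_i=C_dV_i/2e$ has island average $\bar\xi$.

We hold $E_C,E_J,E_L,\mathcal E$ and $\varphi$ fixed as $N$ varies, and define

$$
\hbar\omega_p=\sqrt{8E_L\mathcal E},\qquad \sigma=\sqrt{8E_L/\mathcal E}.
$$

We assume that the circuit is a qubit uniformly in $N$ [9]. That is, the levels $E_0,E_1$ of $H(0)$ are nondegenerate and lie at least $\Delta>0$ from every other level, and $\omega_{01}=(E_1-E_0)/\hbar$ is bounded. Below, $c$ and $C$ denote positive constants independent of $N$, $\nu$ and the noise strength.

The total offset is $\nu+\alpha u(t)+\delta\nu(t)$. The static part $\nu$ is unknown. The second term is a gate with lever arms $|\alpha_j|\le1$, which enters as a deterministic part of the $V_i$.

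The last term comes from independent fluctuations of the $\xi_i$ with spectrum $S(\omega)$. Thus $\delta\nu$ has spectrum $G\,S(\omega)$, where $G_{jl}=j(N+1-l)/(N+1)$ for $j\le l$, and ${\rm Tr}\,G=N(N+2)/6$. Following Ref. [5], $S=2\pi A^2/|\omega|$ at low frequency and $S$ is ohmic near $\omega_{01}$. The weak-noise limit scales $S$ by $\lambda^2$, and we assume $S\le C\lambda^2(1+1/|\omega|)$ at all frequencies. Rates are computed to lowest order in the noise.

***Charge dispersion—*** We first bound every Fourier harmonic of the spectrum by continuing $\nu$ to complex values, in the manner of Combes and Thomas [10]. Fix a small $\delta>0$ and consider the strip

$$
|{\rm Im}\,\nu_j|\le(1-\delta)\sigma N/2\pi,\qquad j=1,\dots,N. \tag{3}
$$

Choose a smooth periodic $\beta(\Theta)$ of mean 1 that vanishes for $|\Theta|\le b$ and obeys

$$
0\le(1-\delta)\beta\le(1-\delta/2)\,\tfrac{\pi}{2}|\sin(\Theta/2)|.
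$$

This is possible for small $b>0$ because $\frac\pi2|\sin(\Theta/2)|$ has mean 1. Then $1-\beta=B'$ with $B$ periodic. Conjugation by $\exp[i\sum_j\nu_jB(\Theta_j)]$ turns $H(\nu)$ into an operator $\tilde H$ in which $\nu_j$ is replaced by $\nu_j\beta(\Theta_j)$.

Write $n_j+\nu_j\beta(\Theta_j)=\tilde n_j+iy_j$. The Hermitian part of the kinetic energy is $\tilde n\cdot K\tilde n-y\cdot Ky$. Since $K\le4\mathcal E/N$,

$$
y\cdot Ky\le(1-\delta/2)^2\sum_{j:\,|\Theta_j|>b}2NE_L\sin^2(\Theta_j/2).
$$

For real $f_j=f(\Theta_j)$, positivity of $(\tilde n+if)\cdot K(\tilde n-if)$ gives

$$
\tilde n\cdot K\tilde n\ge\sum_j\big[K_{jj}f'(\Theta_j)-(4\mathcal E/N)f(\Theta_j)^2\big].
$$

Take $f=(\sigma N/4)\sin(\Theta/2)\max(0,1-\Theta^2/b^2)$. Then $K_{jj}f'\ge\hbar\omega_p/2-C/N-C\Theta^2$. After the $f^2$ and $y^2$ terms are subtracted, each array potential $2NE_L\sin^2(\Theta/2)$ still leaves at least $cN\Theta^4$. Using $C\Theta^2\le cN\Theta^4/2+C'/N$, we obtain

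$$
{\rm Re}\,\tilde H\ge N\hbar\omega_p/2-C+cN\rho,\qquad \rho=\sum_j\Theta_j^4. \tag{4}
$$

A product of Gaussians is a trial state showing $E_0(0)\le N\hbar\omega_p/2+C$. The same bound, with a larger $C$, then holds for $E_1(0)$.

Now let $\Delta/4\le|z-E_n(0)|\le\Delta/2$ with $n=0$ or $1$. Suppose $\|\psi\|=1$ and $\|(\tilde H-z)\psi\|\le\Delta$. Equation (4) gives $\langle\rho\rangle\le C/N$, so $\psi$ has weight $O(1/N)$ in the region $\rho\ge b^4/4$.

Let $\chi(\rho)$ be a smooth cutoff that falls from 1 to 0 between $b^4/3$ and $b^4/2$. Let $\zeta(\rho)$ be smooth, equal to 1 on that interval, and supported in $(b^4/4,b^4)$. On both supports, $\tilde H=H(0)$. The gradients of $\chi$ and $\zeta$ are bounded, since $|\nabla\rho|^2\le16\pi^2\rho$. Integrating by parts and dropping the nonnegative potential gives

$$
\|K^{1/2}\nabla(\zeta\psi)\|^2\le\Delta\|\zeta\psi\|+|z|\,\|\zeta\psi\|^2+C/N\le C .
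$$

Consider $[H(0),\chi]=-2\nabla\chi\cdot K\nabla-{\rm Tr}(K\nabla\nabla\chi)$ acting on $\psi$. The first term has norm $O(N^{-1/2})$ by the last estimate and $\|K\|\le C/N$. The second is a bounded function supported where $\psi$ has weight $O(1/N)$. Hence

$$
\|(\tilde H-z)\psi\|\ge\|(H(0)-z)\chi\psi\|-O(N^{-1/2})\ge\Delta/4-O(N^{-1/2}).
$$

The spectrum is discrete, so for large $N$ the resolvent is bounded by $8/\Delta$ on both annuli throughout the strip. By continuity, each annulus encloses exactly one eigenvalue $E_n(\nu)$. This eigenvalue is analytic in $\nu$, and it is periodic because $e^{i\Theta_j}$ shifts $\nu_j$ by one. Shifting the contours of its Fourier integrals to the edge of the strip yields, for integer vectors $m\neq0$,

$$
E_n(\nu)=\sum_mE_{n,m}e^{2\pi i m\cdot\nu},\qquad |E_{n,m}|\le\frac\Delta4\,q^{|m|},\qquad q=e^{-(1-\delta)\sigma N}. \tag{5}
$$

Here $|m|=\sum_j|m_j|$ counts phase slips. At most $(2N)^l$ vectors have $|m|=l$.

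Contour integrals of the resolvent also bound the spectral projector $P$ and the reduced resolvent $R=(1-P)(H-E)^{-1}$ by $C$. These bounds hold in the weighted norm defined by the conjugation above. Changing each ${\rm Im}\,\nu_j$ by at most $1/N$ changes that norm by a bounded factor. Since $\delta$ was arbitrary, the bounds therefore hold in one fixed norm within that distance of any point of the strip.

***Approximate solution—*** Set $\alpha=a/M$, with an integer vector $a$ and an integer $M$. The gate variable $u$ climbs from $0$ to $M$ in unit steps of duration $\tau$, descends in the same way, and repeats. Within a step, with $s=t/\tau\in[0,1]$ and an integer $k$, we take

$$
\frac{du}{ds}=\pm\frac{(2k+1)!}{(k!)^2}\,[s(1-s)]^k .
$$

This is at most $Ck$ in modulus within complex distance $1/k$ of $[0,1]$. Consequently $|{\rm Im}\,u|\le1/N$ within distance $2d$, where $d=c/(kN)$. There $P$ and $R$ are analytic in $s$ and bounded, and $\|P'\|\le C/d$ within distance $d$. Primes now denote $d/ds$.

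We use the superadiabatic method [11], keeping track of $N$. Let $\psi_n(u)$ be the parallel-transported eigenvector, and seek

$$
\Psi_n=e^{-i\int\Lambda_n\,dt/\hbar}\,(P+X)\psi_n,\qquad X=(1-P)XP .
$$

With $\eta=\hbar/\tau$, the Schrödinger equation is $i\eta(P+X)'P=(H-\Lambda_n)(P+X)$. Its $P$ and $1-P$ components are

$$
\Lambda_n=E_n+i\eta\,{\rm Tr}(P'X),\qquad X=i\eta R\big[(P+X)'P+{\rm Tr}(P'X)\,X\big]. \tag{6}
$$

Iterate the second equation $k$ times from $X=0$, shrinking the complex neighborhood by $d/(k+2)$ each time. The first iterate has norm at most $CNk/\tau$. By Cauchy's estimate, each further iteration multiplies the difference of successive iterates by at most $\gamma=CNk^2/\tau$.

For $\gamma\le1/2$, the $k$th iterate thus satisfies $\|X\|\le CNk/\tau$ and solves the Schrödinger equation with a residual $O(\gamma^k)$. For real $\nu$, it differs from the exact solution by $O(t\gamma^k)$ at time $t$. The first iterate vanishes to order $k$ at $s=0,1$, and each iteration lowers that order by at most one. The $k$th iterate therefore vanishes at both ends, and the solutions for successive steps join.

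Let $\Phi_\pm(\nu)=\int(\Lambda_1-\Lambda_0)\,dt/\hbar$ be the qubit phase acquired in an upward or downward step between $\nu$ and $\nu+\alpha$. These functions are periodic, analytic in the strip (3), and bounded there by $C\tau$. Their harmonics are therefore at most $C\tau q^{|m|}$.

The path retraces itself, so a full period produces no Berry phase. The qubit frequency, measured over whole periods, is

$$
\bar\omega(\nu)=\frac1{2M\tau}\sum_{r=0}^{M-1}(\Phi_++\Phi_-)(\nu+ra/M). \tag{7}
$$

The sum over $r$ removes every harmonic with $m\cdot a\not\equiv0\pmod M$. This includes its finite-speed corrections, and it does not depend on $\nu$.

Say that a sweep has order $p$ if it removes all harmonics with $0<|m|<p$. For such a sweep and $2Nq\le1/2$, the variation of $\bar\omega$ over all offsets, and its gradient, are at most

$$
Cp\,(2Nq)^p . \tag{8}
$$

For example, $a_j=1$ with any $M\ge2$ has order 2. It is a sweep of one Cooper pair across the small junction. The choice $a_j=2j-1$, $M=4N$ gates all inner islands equally and has order 4. Indeed, $m\cdot a$ is odd when $|m|$ is odd, and $0<|m\cdot a|<4N$ when $|m|=2$.

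Every order can be reached. Pick a prime $M$ between $(10N)^p$ and $2(10N)^p$, and draw $a$ uniformly from $\{0,\dots,M-1\}^N$. For $0<|m|<p$, the residue $m\cdot a$ is uniform modulo $M$. So $m\cdot\alpha$ lies within $(10N)^{-|m|}$ of an integer with probability at most $3(10N)^{-|m|}$. These probabilities sum to at most $3\sum_{l\ge1}5^{-l}=3/4$, and some $a$ avoids all of the events. That sweep has order $p$. It also satisfies

$$
\Big|\sum_{r=r_1}^{r_2}e^{2\pi i r\,m\cdot\alpha}\Big|\le2(10N)^{|m|}\qquad(m\ne0,\ \ 0\le r_1\le r_2<M). \tag{9}
$$

For $|m|<p$ this follows by summing the geometric series. For $|m|\ge p$, the sum has at most $M$ terms.

***Pure dephasing—*** A sweep also exposes the qubit to noise at multiples of its frequency $\Omega=\pi/M\tau$, and we must include this cost. With $\nabla$ now denoting $\partial/\partial\nu$, the longitudinal coupling to $\delta\nu$ is

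$$
D(t)=\big(\langle\Psi_1|\nabla H|\Psi_1\rangle-\langle\Psi_0|\nabla H|\Psi_0\rangle\big)/\hbar=\sum_\mu D_\mu e^{i\mu\Omega t}.
$$

The standard rate for a periodically driven qubit [12] is

$$
\frac1{T_\phi}=\lambda A\,(D_0\cdot GD_0)^{1/2}+\frac12\sum_{\mu\ne0}D_\mu^*\cdot GD_\mu\,S(\mu\Omega). \tag{10}
$$

As in Refs. [1,5], we omit a logarithmic factor in the first term. It does not affect Eq. (1).

Take $\delta=1/8$ and

$$
k=\lceil\ln(1/\lambda)\rceil,\qquad \tau=k^3\hbar/\Delta,\qquad N=\lceil(2/\sigma)\ln k\rceil . \tag{11}
$$

Then $q$ is of order $k^{-7/4}$ and $\gamma\le CN/k$. The residual $\gamma^k$ is smaller than any power of $\lambda$. By analyticity, so is its gradient.

Use the sweep of Eq. (9), with the smallest $p$ for which $(2Nq)^p\le\lambda^3$. This gives $p=O(k/\ln k)$ and $M=\lambda^{-o(1)}$. The period is thus much shorter than the coherence time, which is $\lambda^{-2+o(1)}$.

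We need bounds on $D$ and on its running integral. For real $\nu$ we have $\|\nabla H\psi\|^2\le4\|K\|\langle\psi|H|\psi\rangle$, so $\nabla H\,P$ and $\nabla H\,R$ are bounded by $C$. Hence $D=\nabla\omega_{01}+O(N/k^2)$, and Eq. (5) gives

$$
|D|\le CNq .
$$

Next, the Schrödinger equation implies $\langle\Psi|\nabla H|\Psi\rangle=\hbar\,\partial_t\big(i\langle\Psi|\nabla\Psi\rangle\big)$. The integral of $D$ over one step is therefore

$$
J_\pm(\nu)=\nabla\Phi_\pm(\nu)\pm\int_0^1(\mathcal F_1-\mathcal F_0)(\nu+\alpha u)\,du,\qquad \mathcal F_n=i\,{\rm Tr}\,P_n[\alpha\cdot\nabla P_n,\nabla P_n].
$$

The Berry curvature $\mathcal F_n$ is periodic, analytic in the strip, and bounded there by $CN^3\ll\tau$. Complex conjugation maps $H(\nu)$ to $H(-\nu)$, so $\mathcal F_n$ is odd in $\nu$ and has zero mean. It follows that $J_\pm$ has no $m=0$ harmonic, and that its other harmonics are at most $C\tau|m|q^{|m|}$.

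The curvature terms cancel over a period, giving $D_0=\nabla\bar\omega$. By Eq. (8), the first term of Eq. (10) is $o(\lambda^3)$.

By Eq. (9), the sum of $J_\pm$ over any run of consecutive steps within a period is at most

$$
C\tau\sum_{l\ge1}l\,(20N^2q)^l\le C\tau N^2q .
$$

An incomplete step adds at most $C\tau Nq$. So the periodic function $I(t)=\int_0^t(D-D_0)\,dt'$ obeys $|I|\le C\tau N^2q$, however long the period is. Its harmonics are $I_\mu=D_\mu/i\mu\Omega$. The Cauchy–Schwarz inequality and Parseval's identity then give

$$
\sum_{\mu\ne0}\frac{|D_\mu|^2}{|\mu\Omega|}=\sum_{\mu\neq0}|D_\mu||I_\mu|\le\max|D|\,\max|I|\le CN^3\tau q^2 .
$$

Also $\sum_\mu|D_\mu|^2\le CN^2q^2$ and $\|G\|\le N^2$. Substituting in Eq. (10), we find

$$
1/T_\phi\le C\lambda^2N^5k^{-1/2}=o(\lambda^2) \tag{12}
$$

for every $\nu$, since $N=O(\ln k)$.

***Relaxation rate—*** The relaxation rate found in Ref. [5] can be written as

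$$
\frac1{T_1}=\omega_{01}^2|\theta_{01}|^2\,W\,S(\omega_{01}),\qquad W=\sum_{i=0}^N\Big(\frac iN-\frac12\Big)^2=\frac{(N+1)(N+2)}{12N}, \tag{13}
$$

where $\theta_{01}$ is the qubit matrix element of $\sum_j\Theta_j$.

The sweep leaves this unchanged to leading order. The static squared coupling is $\omega_{01}^2\sum_{jl}G_{jl}{\rm Tr}(P_0\,\partial_jP_1\,\partial_lP_1)$. This is analytic in the strip and bounded there by a power of $N$, so it varies with the offsets by at most $q$ times a power of $N$. The correction $X$ changes the matrix element by $O(N/k^2)$. Both changes tend to zero. By the Cauchy estimates above, the envelope of the matrix element varies at a rate that also tends to zero, so the golden rule still samples $S$ at $\omega_{01}$.

Thus, with or without the sweep, $1/T_1=[1+o(1)]\,\Gamma\lambda^2N$, with the same constant $\Gamma$.

***Net decoherence rate—*** We combine the rates as $1/T_2=1/T_\phi+1/2T_1$. For the static array, we use the established first-order dispersion [3,4,8],

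$$
\hbar\,\delta\omega_{01}=F\epsilon\sum_j\cos2\pi\nu_j,\qquad \epsilon=2\sqrt{2/\pi}\;\hbar\omega_p\sqrt{\sigma N}\,e^{-\sigma N}. \tag{14}
$$

Here $F$ is the difference between the overlaps of the two qubit wavefunctions with their $2\pi$ translates. We assume $F\neq0$; at half flux, $|F|\approx1$ for a well-developed double well. Only the exponent matters for Eq. (1), and it shows that Eq. (5) is sharp at first order. The Gaussian estimate of Ref. [5] has $\pi^2\sigma/8$ in place of $\sigma$, which would multiply Eq. (1) by $8/\pi^2$.

For typical offsets, the static dephasing rate is $\lambda e^{-\sigma N[1+o(1)]}$. Minimizing the total rate gives

$$
N_*\simeq\frac{\ln(1/\lambda)}\sigma,\qquad \frac1{T_2^{\rm static}}\simeq\frac{\Gamma\lambda^2}{2\sigma}\ln\frac1\lambda .
$$

For the swept array, Eq. (12) makes dephasing negligible, and

$$
N\simeq\frac{2\ln\ln(1/\lambda)}\sigma,\qquad \frac1{T_2^{\rm swept}}\simeq\frac{\Gamma\lambda^2}{\sigma}\ln\ln\frac1\lambda .
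$$

This establishes Eq. (1).

The constants above are not optimized, so we estimate the gain at realistic noise ($\lambda=1$) separately. We use the two-state phase-slip model at half flux [4], in which $\hbar\omega_{01}=|\hbar\omega_0+Z|$ with $Z=\epsilon\sum_je^{2\pi i\nu_j}$. To second order,

$$
\hbar\omega_{01}=\hbar\omega_0+{\rm Re}\,Z+({\rm Im}\,Z)^2/2\hbar\omega_0 .
$$

A slow sweep with $a_j=1$ and $M=3$ removes ${\rm Re}\,Z$ and ${\rm Re}\,Z^2$, leaving

$$
\bar\omega=\omega_0+|Z|^2/4\hbar^2\omega_0. \tag{15}
$$

Taking mean squares over the offsets in Eq. (10) gives

$$
\frac1{T_\phi^{\rm static}}=\frac{2\pi A\epsilon}{\hbar}\sqrt{\frac{{\rm Tr}\,G}2},\qquad
\frac1{T_\phi^{\rm swept}}\approx\frac{\pi A\epsilon^2}{2\hbar^2\omega_0}\sqrt{\frac{N^3}6}+\frac{\pi^2\epsilon^2}{\hbar^2}\,{\rm Tr}\,G\;S(\Omega_*),
$$

where $\Omega_*$ is the typical sideband frequency.

For the original fluxonium parameters used in Ref. [5], $\sigma=0.3015$ and $\omega_p/2\pi=13.8$ GHz. We take $\omega_0/2\pi=0.37$ GHz [4] and $|\theta_{01}|\approx3$. The noise levels of Ref. [5] are $A=5\times10^{-4}$ and $S(\omega_0)=2.5\times10^{-18}$ s. We extend the $1/f$ law up to $\Omega_*/2\pi=10$ MHz. The formulas then give:

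| | $N$ | $\epsilon/h$ | $1/T_\phi$ | $1/2T_1$ | $T_2$ |
|---|---|---|---|---|---|
| Static optimum | 72 | 38 Hz | 16 s⁻¹ | 380 s⁻¹ | 2.5 ms |
| Swept | 48 | 43 kHz | 11 s⁻¹ | 259 s⁻¹ | 3.7 ms |

The static optimum is close to the value $N=68$ of Ref. [5].

The gain is far larger for a device already limited by phase slips. Suppose the offsets randomize between shots, so that $Z$ is Gaussian [4,8]. The static Ramsey envelope is $e^{-t^2/T_\phi^2}$, with $T_\phi=2\hbar/\epsilon\sqrt N$. The shift in Eq. (15) is exponentially distributed with mean $1/\omega_0T_\phi^2$. The swept envelope is therefore $[1+t^2/(\omega_0T_\phi^2)^2]^{-1/2}$, with $1/e$ time

$$
T_\phi^{\rm swept}\approx2.5\,\omega_0T_\phi^2 .
$$

For the 250 ns measured in Ref. [4], this moves the phase-slip limit to roughly 0.4 ms.

***Discussion—*** A semiclassical argument, not used above, indicates that static redesign cannot match Eq. (1). Replace the array by any network of capacitors and junctions with plasma frequency at most $\omega_p$. Let it contribute the same capacitance $e^2/2\mathcal E$ to the qubit mode. If island $i$ carries a fraction $x_i$ of the qubit voltage, then $W=\sum_i(x_i-\bar x)^2$.

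The $x_i$ divide $[0,1]$ into gaps $g_j$. Each gap defines a cut, crossed by a total capacitance $C_j$, and $\sum_jC_jg_j^2\le e^2/2\mathcal E$. A rigid phase slip across that cut has action at most $2\hbar\omega_pC_j/e^2$. Requiring every such action to reach $\sigma N_*$ forces $\sum_jg_j^2\le1/N_*$. Convexity and the Cauchy–Schwarz inequality then give

$$
W\ge\sum_j\frac1{g_j}\int_{{\rm gap}\ j}(x-\bar x)^2dx\ge\frac{\big(\int_0^1|x-\bar x|\,dx\big)^2}{\sum_jg_j^2}\ge\frac{N_*}{16}.
$$

The uniform array has $W\simeq N_*/12$. On this criterion, tapering, branching and shunting gain at most a factor of $4/3$.

Our result has practical limits. The sweep behind Eq. (1) needs large gate excursions and precisely set lever arms, so it establishes a scaling law. The low-order sweeps are the ones to try in the laboratory, and the figures quoted for them are estimates. They require lever arms accurate to better than about $10^{-3}$.

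This tolerance can be relaxed. Traverse step $r$ a total of $c_r$ times in each direction, with $\sum_rc_rz^r=(1+z+\dots+z^{M-1})^\ell$. Each cancellation in Eq. (7) then becomes a zero of order $\ell$ in the lever-arm error, at the price of a longer period.

Like Ref. [5], we have considered island charge noise alone. A real gate line adds noise of its own. Choosing $a_j=+1$ on one half of the array and $a_j=-1$ on the other helps here. This gates the middle island, still has order 2, and does not couple linearly to the qubit mode.

Several earlier ideas are related. Averaging over a group by repeating identical smooth steps is the principle of Eulerian decoupling [13], applied here to translations of the offset charges. Modulation has been used for motional averaging [14], for dynamical sweet spots against flux noise [12,15], and to suppress the nonlinearity of a fluxonium circuit [16]. Time-dependent offset charge in fluxonium is discussed in Ref. [17]. Spin echo also removes slow phase-slip dephasing [4], but it does so by repeatedly inverting the qubit. Equation (1) concerns coherence without such pulses, which is the quantity optimized in Ref. [5]. To our knowledge, canceling array phase slips with a gate sweep, the bound (5) for the full circuit, and the resulting double-logarithmic array size are new.
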